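\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Relaxation in the Hartree system]{Almost sure relaxation and escape of energy for the Hartree approximation in quantum dynamics}
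\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large time behavior of the time-dependent Hartree approximation with confining potentials. The flow is Hamiltonian, its energy is coercive, and the linear operators have discrete spectrum. We exhibit a class of smooth potentials, which can be prescribed on any compact set, for which typical solutions nevertheless relax. For Gaussian random Schwartz data, almost surely and along a set of times of density one, the solution approaches the set of stationary states in $L^2$, a fixed positive amount of energy escapes to infinity in phase space, and all the Sobolev norms above the energy norm tend to infinity. Below the first excited level, the limit is a ground state. The proof uses a sum rule for vibrating strings to show that the tail of the wave function acts as a heat bath.
\end{abstract}

\maketitle

\section{Introduction}

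Two quantum systems with coordinates $x\in\R^{d_1}$ and $y\in\R^{d_2}$, coupled by a real potential $w$, evolve according to
\begin{equation}\label{eq:exact}
i\partial_t\psi=\big(H_x+H_y+w(x,y)\big)\psi,\qquad
H_x=-\tfrac12\Delta_x+V_1(x),\quad H_y=-\tfrac12\Delta_y+V_2(y).
\end{equation}
The time-dependent Hartree approximation \cite{Lubich,BCFLL} replaces $\psi$, up to a phase, by a product $\phi^x\otimes\phi^y$ of normalized functions. The pair $\Phi=(\phi^x,\phi^y)$ solves
\begin{equation}\label{eq:system}
\begin{cases}
i\partial_t\phi^x=\big(H_x+\av{w}_y\big)\phi^x,\qquad
\av{w}_y=\int w(x,y)|\phi^y(t,y)|^2dy,\\[2pt]
i\partial_t\phi^y=\big(H_y+\av{w}_x\big)\phi^y,\qquad
\av{w}_x=\int w(x,y)|\phi^x(t,x)|^2dx.
\end{cases}
\end{equation}
Carles, Fermanian Kammerer and Lasser \cite{CFL} proved that this system is globally well posed for unbounded couplings. Their solutions stay bounded in the energy space. At the next level of regularity they obtain an exponential bound, and they point out that the higher norms might be unbounded.

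We ask how a typical solution behaves as $t\to\infty$ when $V_1$ and $V_2$ are confining. The solutions of \eqref{eq:exact} are then almost periodic. For nonlinear confined systems, statistical mechanics predicts a very different picture \cite{ZPSY,JJ}. A typical solution should spread its excess energy over higher and higher modes. It should thus converge weakly to a coherent state, while a finite part of its energy is lost at infinity. Chatterjee \cite{Chatterjee} established a statistical form of this scenario for a discrete model. Dynamical proofs of relaxation are available for open systems, in which radiation leaves through the continuous spectrum; see \cite{SW,KK}.

Without dispersion, most rigorous work addresses a weaker question of Bourgain \cite{Bourgain00}: does some solution have unbounded Sobolev norms? Bourgain \cite{Bourgain95,Bourgain96} obtained growth for equations designed for that purpose. For the cubic Schr\"odinger equation, arbitrarily large finite growth on $\mathbb T^2$ was proved in \cite{CKSTT}, and unbounded orbits on $\R\times\mathbb T^d$ in \cite{HPTV}. Very recently, Chen \cite{Chen} constructed solutions on $\mathbb T^2$ whose $H^s$ norm tends to infinity. Unbounded orbits are also known for coupled lowest Landau level equations \cite{ST} and for harmonic oscillators with a time-dependent potential \cite{FR,Chabert}. Hani \cite{Hani} introduced a Baire category approach, and unbounded orbits are Baire generic for the integrable Szeg\H o equation \cite{GG}. These results concern specially constructed solutions, or sets which are large in the topological sense. They do not describe a solution chosen at random.

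In this paper we prove relaxation and loss of energy for almost every datum, for a class of potentials covered by \cite{CFL}. In particular, the higher norms can indeed be unbounded, and for these potentials this is the rule. To our knowledge, this is the first proof of almost sure relaxation for a Hamiltonian Schr\"odinger system with discrete spectrum and coercive energy. Our potentials are arbitrary on a given compact set, so the dynamics there has no special structure. They are, however, designed at infinity, and we prove nothing for polynomial potentials.

The proof has three steps.
\begin{enumerate}
\item Far from the origin, the potentials have long grooves, which we call channels. In each of them, a small part of $\phi^x$ behaves like a harmonic oscillator whose frequency is modulated by a moment of $|\phi^y|^2$. Conservation of energy prevents all these oscillators from being strongly amplified.
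\item A modulation which amplifies no frequency is nearly constant. Hence the two densities freeze at large times.
\item A limit solution with constant densities is stationary. The energies of stationary states form a discrete set, so the difference must go to infinity.
\end{enumerate}
The production of friction by a family of oscillators is a classical idea \cite{CL}; here the family is carried by the wave function itself. The second step is a quantitative relative of Borg's theorem \cite{Borg}, and an elementary analogue of the sum rules for strings in \cite{BD}. The third step follows the pattern of LaSalle's principle, as used in quantum control \cite{Nersesyan}, and borrows the integration by parts of Runge and Gross \cite{RG}.

\subsection{Outline}
Section~\ref{sec:energy} recalls the Cauchy theory and introduces stationary states. Our results, Theorems~\ref{theo:main} and~\ref{theo:random}, are stated in Section~\ref{sec:result}. The three steps above occupy Sections~\ref{sec:channel}, \ref{sec:damping} and~\ref{sec:limit}. In Section~\ref{sec:example} we construct the potentials and treat random data. Appendix~\ref{sec:levels} deals with the stationary energies.

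\subsection{Notations}
We write $\|\cdot\|$ for $L^2$ norms and for the operator norm of a matrix, and $\av{x}=(1+|x|^2)^{1/2}$. We fix an even function $\chi\in C_0^\infty((-2,2);[0,1])$ which equals $1$ on $[-1,1]$. A set $\cT\subset\R_+$ has \emph{density one} if $|\cT\cap[0,T]|/T\to1$ as $T\to\infty$.

\section{Energy and stationary states}\label{sec:energy}

Throughout, $V_1$, $V_2$ and $w$ are smooth and real-valued, and satisfy the following conditions.
\smallskip

\noindent\textbf{(H1)} For $j=1,2$, we have $V_j\ge1$, $V_j\to\infty$ at infinity, and $|\nabla V_j|\le CV_j$.
\smallskip

\noindent\textbf{(H2)} We have $w=o(V_1+V_2)$ as $|x|+|y|\to\infty$, and
\[
|\nabla_xw|\le C(\sqrt{V_1}+V_2),\quad |\nabla_yw|\le C(V_1+\sqrt{V_2}),\quad
|\Delta_xw|+|\Delta_yw|\le C(V_1+V_2).
\]

For $s\ge0$, let $\cH^s$ be the space of pairs $\Phi=(\phi^x,\phi^y)$ for which
\[
\|\Phi\|_s^2=\|H_x^{s/2}\phi^x\|^2+\|H_y^{s/2}\phi^y\|^2
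\]
is finite, and let $\cH^{-1}$ be the dual of $\cH^1$. By \textbf{(H1)}, the embedding $\cH^1\subset\cH^0=L^2\times L^2$ is compact. We denote by $\cM$ the set of $\Phi\in\cH^1$ with $\|\phi^x\|=\|\phi^y\|=1$. The energy is
\[
E(\Phi)=\|\Phi\|_1^2+I(\Phi),\qquad I(\Phi)=\iint w(x,y)|\phi^x(x)|^2|\phi^y(y)|^2\,dx\,dy.
\]
Our assumptions imply those of \cite[Lemma~3.9]{CFL}, so \cite[Theorem~3.11]{CFL} gives the following.

\begin{theorem}[\cite{CFL}]\label{theo:CFL}
For $\Phi_0\in\cM\cap\cH^2$, the system \eqref{eq:system} has a unique solution $\Phi\in C(\R_+;\cH^0)\cap L^\infty_{\rm loc}(\R_+;\cH^2)$ with $\Phi(0)=\Phi_0$. It remains in $\cM$, and $E(\Phi(t))$ is constant.
\end{theorem}

By \textbf{(H2)}, for each $\eps>0$ we can write
\begin{equation}\label{eq:split}
w=w_\eps+r_\eps,\qquad w_\eps\in L^\infty,\qquad |r_\eps|\le\eps(V_1+V_2).
\end{equation}
Hence $\|\Phi\|_1^2\le2E(\Phi)+C$ on $\cM$. In particular, the solution is bounded in $\cH^1$, and $|\av{w}_y|\le CV_1$, $|\av{w}_x|\le CV_2$, uniformly in time.

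\begin{lemma}\label{lem:weak}
Let $\Phi_j\in\cM$ be bounded in $\cH^1$ and converge to $\Psi$ in $\cH^0$. Then $\Psi\in\cM$, $I(\Phi_j)\to I(\Psi)$ and $E(\Psi)\le\liminf E(\Phi_j)$. Moreover, the functions $\av{w}_y/V_1$ and $\av{w}_x/V_2$ associated with $\Phi_j$ converge uniformly to those associated with $\Psi$.
\end{lemma}

\begin{proof}
In \eqref{eq:split}, the term $r_\eps$ contributes $O(\eps)$ to $I$, $\av{w}_y/V_1$ and $\av{w}_x/V_2$, uniformly in $j$. The contributions of $w_\eps$ converge, because the densities converge in $L^1$. Finally, $\|\cdot\|_1$ is weakly lower semicontinuous.
\end{proof}

A pair $\Psi=(\psi^x,\psi^y)\in\cM$ is a \emph{stationary state} if, for some real $\mu_1,\mu_2$,
\begin{equation}\label{eq:stat}
(H_x+\av{w}_y)\psi^x=\mu_1\psi^x,\qquad (H_y+\av{w}_x)\psi^y=\mu_2\psi^y,
\end{equation}
where the mean fields are those of $\Psi$. We call $E(\Psi)$ a \emph{stationary energy}, and we denote by $\Sigma_e$ the set of stationary states with energy at most $e$. By Lemma~\ref{lem:weak}, $E$ attains its minimum $E_0$ on $\cM$. The minimizers are stationary, and are called ground states.

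\begin{lemma}[Stationary energies]\label{lem:levels}
For every $e$, the set $\Sigma_e$ is compact in $\cH^1$, and $E$ takes finitely many values on it.
\end{lemma}

The proof is given in Appendix~\ref{sec:levels}. The stationary energies can thus be listed as $E_0<E_1<\cdots$.

\section{Main result}\label{sec:result}

\subsection{Channels}
Our last assumption only involves the potentials near infinity. It asks for long regions where, in one direction, $V_1+w$ is close to a harmonic potential whose stiffness depends on $y$.

\begin{definition}[Channel]\label{def:channel}
Let $n\ge2$ be an integer, $k>0$, and $b:\R^{d_2}\to[-1,1]$. An \emph{$x$-channel of order $n$, frequency $k$ and profile $b$} consists of Cartesian coordinates $x=(x',z)\in\R^{d_1-1}\times\R$, a number $U\in\R$, and a real function $\varphi\in C_0^\infty(\R^{d_1-1})$ with $\|\varphi\|=1$, such that for all $|z|\le e^{n^2}$ and $y\in\R^{d_2}$,
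\begin{gather}
V_1(x',z)\ge\tfrac14k^2z^2\quad\text{for }x'\in\supp\varphi,\label{eq:ch1}\\
\Big\|\Big(-\tfrac12\Delta_{x'}+V_1+w-U-\tfrac12k^2z^2\Big(1+\frac{b(y)}n\Big)\Big)\varphi\Big\|_{L^2_{x'}}\le e^{-n^2}V_2(y).\label{eq:ch2}
\end{gather}
The \emph{amplitude} of $\phi\in L^2(\R^{d_1})$ in the channel is the function
\begin{equation}\label{eq:amp}
F(z)=\chi\big(2e^{-n^2}z\big)\int\varphi(x')\phi(x',z)\,dx'.
\end{equation}
If $d_1=1$, there is no variable $x'$ and $\varphi=1$. The $y$-channels are defined symmetrically.
\end{definition}

We say that a sequence $(b_m)$ of bounded functions is \emph{total} if $f=0$ is the only $f\in L^1$ with $\int fb_m=0$ for all $m$. We set $K_n=\{n^{-10},2n^{-10},\dots,n\}$.
\smallskip

\noindent\textbf{(H3)} There are total sequences $(b^y_m)_{m\ge1}\subset W^{4,\infty}(\R^{d_2})$ and $(b^x_m)_{m\ge1}\subset W^{4,\infty}(\R^{d_1})$, with values in $[-1,1]$, such that the following holds for all large $n$. For every $m\le n$ and $k\in K_n$, there exist an $x$-channel with profile $b^y_m$ and a $y$-channel with profile $b^x_m$, both of order $n$ and frequency $k$.
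\smallskip

We select these channels once and for all. A datum $\Phi_0$ is \emph{seeded at order $n$} if the amplitudes of $\phi_0^x$ and $\phi_0^y$ in all the selected channels of order $n$ satisfy $\|F\|>e^{-n}$.

\begin{proposition}[Existence of potentials]\label{prop:example}
Let $d_1,d_2\ge2$ and $R>0$. Let $\tilde V_1,\tilde V_2\ge1$ and $\tilde w$ be arbitrary smooth real functions. There exist $V_1,V_2,w$ satisfying \textbf{\textup{(H1)}}, \textbf{\textup{(H2)}} and \textbf{\textup{(H3)}}, which coincide with $\tilde V_1,\tilde V_2,\tilde w$ for $|x|,|y|\le R$, and such that
\[
\av{x}\le V_1(x)\le\av{x}^4,\qquad\av{y}\le V_2(y)\le\av{y}^4\qquad\text{for }|x|,|y|\ge R+1.
\]
\end{proposition}

The potentials are quartic oscillators with a sequence of thin grooves. They are given explicitly in Section~\ref{sec:example}.

\subsection{Main result and comments}
Let $\Pi_\Lambda=(\mathbf 1_{H_x\le\Lambda},\mathbf 1_{H_y\le\Lambda})$ be the spectral projector below the level $\Lambda$.

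\begin{theorem}\label{theo:main}
Let $d_1,d_2\ge1$, and assume \textbf{\textup{(H1)}}, \textbf{\textup{(H2)}} and \textbf{\textup{(H3)}}. Let $\Phi_0\in\cM\cap\cH^2$ be seeded at all large orders. Set $e=E(\Phi_0)$, and let $e_*$ be the largest stationary energy such that $e_*\le e$. There is a set $\cT\subset\R_+$ of density one such that, as $t\to\infty$ in $\cT$, the solution of \eqref{eq:system} has the following properties.
\begin{itemize}
\item \emph{Relaxation:} $\dist_{\cH^0}(\Phi(t),\Sigma_e)\to0$.
\item \emph{Escape of energy:} for every $\Lambda>0$,
\[
\liminf\|(1-\Pi_\Lambda)\Phi(t)\|_1^2\ge e-e_*.
\]
\item \emph{Growth of Sobolev norms:} if $e$ is not a stationary energy, then $\|\Phi(t)\|_s\to\infty$ for every $s>1$.
\end{itemize}
If $\Phi_0$ is only seeded at infinitely many orders, the same holds with some unbounded set $\cT$.
\end{theorem}

If $E_0<e<E_1$, the solution therefore approaches the set of ground states, and all its excess energy $e-E_0$ is lost at infinity.

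The seeding condition is a very weak lower bound on the tails of $\Phi_0$, and random data satisfy it. Let $(h_\alpha)_{\alpha\in\N^{d_1}}$ be the Hermite basis, and let $(g_\alpha)$ be independent standard complex Gaussian variables. Consider
\begin{equation}\label{eq:random}
\xi^x=f+\sum_\alpha c_\alpha g_\alpha h_\alpha,\qquad
\inf_\alpha|c_\alpha|e^{|\alpha|^{1/60}}>0,\qquad\sum_\alpha|\alpha|^4|c_\alpha|^2<\infty,
\end{equation}
where $f$ is any Schwartz function. If $(c_\alpha)$ is rapidly decreasing, then $\xi^x$ is almost surely a Schwartz function. Let $\xi^y$ be an independent random function of the same type on $\R^{d_2}$.

\begin{theorem}\label{theo:random}
Consider the potentials constructed for Proposition~\ref{prop:example}, and let
\[
\Phi_0=\big(\xi^x/\|\xi^x\|,\ \xi^y/\|\xi^y\|\big).
\]
Almost surely, $\Phi_0$ belongs to $\cM\cap\cH^2$, is seeded at all large orders, and satisfies $e>e_*$. Thus the three conclusions of Theorem~\ref{theo:main} hold almost surely along a set of times of density one, with a positive loss of energy.

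They also hold, along an unbounded set of times, for a dense $G_\delta$ set of normalized pairs of Schwartz functions.
\end{theorem}

\begin{remark}
The solution of \eqref{eq:exact} with datum $\phi_0^x\otimes\phi_0^y$ is almost periodic in the graph norm of the full Hamiltonian. By \eqref{eq:split} and the Kato--Rellich theorem, this norm is equivalent to the graph norm of $H_x+H_y$. The exact solution thus loses no energy at infinity, and the irreversibility in Theorem~\ref{theo:random} is created by the approximation.
\end{remark}

\begin{remark}
No probability measure which is absolutely continuous with respect to the law of $\Phi_0$ is invariant under \eqref{eq:system}. Indeed, the measure of $\{\|\Phi\|_2\le M\}$ would equal the expected fraction of $[0,T]$ spent in that set, which tends to zero for every $M$.
\end{remark}

\begin{remark}
Some assumption on the potentials is necessary, since nothing relaxes when $w=0$. Some condition on the data is needed for the growth, because of the stationary states. We do not obtain a rate of growth, we do not remove the exceptional set of times, and for $e\ge E_1$ we do not determine which stationary states are approached.
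\end{remark}

\section{Analysis of the channels}\label{sec:channel}

In this section and the next one, we fix a solution $\Phi$ and a profile $b=b^y_m$. The profiles $b^x_m$ are treated in the same way. Constants may depend on the potentials, on $e$ and on $b$, but not on $n$ or $k$. We assume that $n$ is large and that $\Phi_0$ is seeded at order $n$. We set
\[
T=n^4,\qquad\beta(t)=\int b(y)|\phi^y(t,y)|^2dy,\qquad\rho(t)=1+\frac{\beta(t)}n\in\Big[\frac12,\frac32\Big].
\]
For $k\in\C$, let $M(t,k)$ be the fundamental matrix, with $M(0,k)=\mathrm{Id}$, of the system
\begin{equation}\label{eq:string}
\dot u=kv,\qquad\dot v=-k\rho(t)u.
\end{equation}
This is the equation $\ddot u+k^2\rho u=0$ of a vibrating string with density $\rho$. The function $\rho$ depends on the unknown solution. What matters is that it is the same for all the frequencies $k$.

\subsection{The bound given by the energy}

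\begin{lemma}\label{lem:grid}
For all $k\in K_n$, we have $\|M(T,k)\|\le e^{5n}$.
\end{lemma}

\begin{proof}
Let $F(t)$ be the amplitude \eqref{eq:amp} of $\phi^x(t)$ in the channel of order $n$, frequency $k$ and profile $b$. We average \eqref{eq:ch2} against $|\phi^y(t,y)|^2dy$. This replaces $w$ by $\av{w}_y$ and $b$ by $\beta$, and the right hand side becomes $O(e^{-n^2})$. The commutator of $\partial_z^2$ with the cutoff in \eqref{eq:amp} also contributes $O(e^{-n^2})$ in $L^2$, because $\phi^x$ is bounded in $H^1$. Therefore
\begin{equation}\label{eq:F}
i\partial_tF=\Big(-\frac12\partial_z^2+\frac12k^2\rho(t)z^2+U\Big)F+r,\qquad\|r(t)\|\le Ce^{-n^2}.
\end{equation}
By \eqref{eq:ch1} and the bound in $\cH^1$, we also have $\|\partial_zF\|^2+k^2\|zF\|^2\le C$.

We pass to the variable $\zeta=\sqrt k\,z$ by a unitary dilation, remove $U$ by a phase, and keep the notation $F$. With $h=\frac12(-\partial_\zeta^2+\zeta^2)$, the last bound becomes
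\begin{equation}\label{eq:hF}
\|h^{1/2}F(t)\|^2\le C/k\le Cn^{10}.
\end{equation}
Let $\cU$ be the propagator of $\frac k2(-\partial_\zeta^2+\rho(t)\zeta^2)$ from time $0$ to time $T$. By \eqref{eq:F} and Duhamel's formula, $\|F(T)-\cU F(0)\|\le CTe^{-n^2}$. Since $\|F(0)\|>e^{-n}$, we infer
\begin{equation}\label{eq:overlap}
|\av{\cU F(0),F(T)}|\ge\tfrac12e^{-2n}.
\end{equation}

On the other hand, $\cU$ is a metaplectic operator associated with the matrix $M(T,k)\in SL_2(\R)$; see \cite[Chapter~4]{Folland}. This matrix is the product of a rotation, of $\diag(\lambda,\lambda^{-1})$ with $\lambda=\|M(T,k)\|$, and of another rotation. Up to a phase, we thus have
\[
\cU=e^{-i\theta_1h}D_\lambda e^{-i\theta_2h},\qquad D_\lambda f(\zeta)=\lambda^{-1/2}f(\zeta/\lambda).
\]
Now $|\av{D_\lambda f,g}|\le\lambda^{-1/2}\|f\|_{L^\infty}\|g\|_{L^1}\le C\lambda^{-1/2}\|h^{1/2}f\|\,\|h^{1/2}g\|$. By \eqref{eq:hF}, the left hand side of \eqref{eq:overlap} is at most $Cn^{10}\lambda^{-1/2}$. Hence $\lambda\le Cn^{20}e^{4n}$.
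\end{proof}

\subsection{Between the frequencies of the channels}

\begin{lemma}\label{lem:low}
For all real $k$ with $|k|\le n$, we have $\|M(T,k)\|\le e^{6n}$.
\end{lemma}

\begin{proof}
The matrices $M(T,-k)$ and $M(T,k)$ are conjugate by $\diag(1,-1)$, and $M(T,0)=\mathrm{Id}$. So Lemma~\ref{lem:grid} holds on the whole grid $n^{-10}\Z\cap[-n,n]$.

The Picard series of \eqref{eq:string} reads $M(T,k)=\sum_pk^pM_p$, with $\|M_p\|\le(3T/2)^p/p!$. For $|k|\le n$, the terms with $p>D:=10n^5$ have a sum of norm at most $1$. Each entry of $M(T,\cdot)$ is thus within distance $1$ of a polynomial $P$ of degree at most $D$. Markov's inequality on $[-n,n]$ gives
\[
\max|P'|\le\frac{D^2}n\max|P|=100n^9\max|P|.
\]
Hence $\max|P|\le e^{5n}+1+(50/n)\max|P|$, and the lemma follows for large $n$.
\end{proof}

\section{Damping of the densities}\label{sec:damping}

We now show that Lemma~\ref{lem:low} forces $\beta$ to be nearly constant on most time intervals of a given length.

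\subsection{Large and complex frequencies}
We first note that
\begin{equation}\label{eq:beta2}
\|\dot\beta\|_{L^\infty(\R_+)}+\|\ddot\beta\|_{L^\infty(\R_+)}\le C.
\end{equation}
Indeed, with $\phi=\phi^y$, we have $\dot\beta=\int\nabla b\cdot\im(\bar\phi\nabla\phi)$ and the virial identity
\[
\ddot\beta=\int\sum_{j,l}\partial_j\partial_lb\,\re(\partial_j\bar\phi\,\partial_l\phi)-\frac14\int\Delta^2b\,|\phi|^2-\int\nabla b\cdot\nabla\big(V_2+\av{w}_x\big)|\phi|^2.
\]
By \textbf{(H1)} and \textbf{(H2)}, $|\nabla(V_2+\av{w}_x)|\le CV_2$, so every term is controlled by the energy. The regularity given by Theorem~\ref{theo:CFL} justifies these identities for compactly supported $b$. The general case follows by truncation and dominated convergence.

\begin{lemma}\label{lem:high}
Let $\ell=\int_0^T\sqrt{\rho(t)}\,dt$. There is a constant $C_T$, depending on $n$, such that
\begin{equation}\label{eq:type}
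\|M(T,k)\|\le C_Te^{\ell|\im k|},\qquad k\in\C.
\end{equation}
Moreover, for real $k$ with $|k|\ge n$,
\begin{equation}\label{eq:high}
\log\|M(T,k)\|\le C+\frac{CT}{n|k|}.
\end{equation}
\end{lemma}

\begin{proof}
Set $X=\rho^{1/4}u$, $Y=\rho^{-1/4}v$ and $\sigma=\dot\rho/(4\rho)$. Then \eqref{eq:string} becomes
\[
\dot X=k\sqrt\rho\,Y+\sigma X,\qquad\dot Y=-k\sqrt\rho\,X-\sigma Y.
\]
The logarithmic derivative of $|X|^2+|Y|^2$ is at most $2|\im k|\sqrt\rho+2|\sigma|$, which gives \eqref{eq:type}.

For real $k$ and real solutions, we have
\[
\frac d{dt}(X^2+Y^2)=2\sigma(X^2-Y^2),\qquad\frac d{dt}(XY)=k\sqrt\rho\,(Y^2-X^2).
\]
Therefore
\[
Q=X^2+Y^2+\frac{2\sigma}{k\sqrt\rho}XY\qquad\text{satisfies}\qquad\dot Q=\frac2k\,XY\,\frac d{dt}\Big(\frac\sigma{\sqrt\rho}\Big).
\]
By \eqref{eq:beta2}, $|\sigma|+|\dot\sigma|\le C/n$. For $|k|\ge n$, the quantity $Q$ is thus comparable to $u^2+v^2$, and $|\dot Q|\le CQ/(n|k|)$. This gives \eqref{eq:high}.
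\end{proof}

\subsection{The sum rule}

\begin{proposition}\label{prop:damping}
For every $\tau>0$, there is $C_\tau$, independent of $n$, such that
\[
\frac1T\int_0^T|\beta(t+\tau)-\beta(t)|^2dt\le\frac{C_\tau}n.
\]
\end{proposition}

\begin{proof}
Let $f(k)=u(T)$, where $(u,v)$ solves \eqref{eq:string} with $(u,v)(0)=(1,-i)$. By \eqref{eq:type}, the entire function $e^{ik\ell}f(k)$ is bounded in the upper half-plane. The logarithm of its modulus is therefore dominated by the Poisson integral of its boundary values. At the point $k=i$, Lemma~\ref{lem:low} and \eqref{eq:high} yield
\begin{equation}\label{eq:poisson}
\log|f(i)|-\ell\le\frac1\pi\int_\R\frac{\log|f(k)|}{1+k^2}\,dk\le Cn+\frac{CT}n\int_n^\infty\frac{dk}{k^3}\le Cn.
\end{equation}

We now compute the left hand side. For $k=i$, we have $\ddot u=\rho u$ and $u(0)=\dot u(0)=1$. Hence $\log f(i)=\int_0^T\mu\,dt$, where
\[
\dot\mu=\rho-\mu^2,\qquad\mu(0)=1.
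\]
The function $\mu$ stays in $[1/2,2]$. Dividing its equation by $\mu$, we find $\int_0^T\rho/\mu=\int_0^T\mu+\log\mu(T)$. Consequently,
\begin{equation}\label{eq:sumrule}
\int_0^T\frac{(\mu-\sqrt\rho)^2}\mu\,dt=2\big(\log f(i)-\ell\big)+\log\mu(T).
\end{equation}
By \eqref{eq:poisson} and \eqref{eq:sumrule}, $\int_0^T(\mu-\sqrt\rho)^2\le Cn$. Since $\dot\mu=(\sqrt\rho-\mu)(\sqrt\rho+\mu)$, we also get $\int_0^T\dot\mu^2\le Cn$. These two bounds imply, for $T>\tau$,
\[
\int_0^{T-\tau}\Big|\sqrt{\rho(t+\tau)}-\sqrt{\rho(t)}\Big|^2dt\le C(1+\tau^2)n.
\]
As $\beta=n(\rho-1)$, the same integral for $\beta$ is at most $C(1+\tau^2)n^3$. The interval $[T-\tau,T]$ contributes at most $4\tau$, and we conclude by dividing by $T=n^4$.
\end{proof}

\section{Passing to the limit}\label{sec:limit}

\subsection{Solutions with a constant density}
The limits that we shall obtain belong to the energy space only, so they need not be continuous. The next lemma is therefore proved at that level of regularity. We use two classical facts.
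\begin{itemize}
\item On a ball $B$, every $g\in H^1(B;\C)$ with $|g|=1$ can be written as $g=e^{i\Theta}$ with $\Theta\in H^1(B;\R)$ \cite{BZ}.
\item An eigenfunction of a Schr\"odinger operator on $\R^d$ with a locally bounded potential is continuous, and cannot vanish on a ball \cite[Section~XIII.13]{RS4}.
\end{itemize}

\begin{lemma}\label{lem:static}
Let $W\in L^\infty_{\rm loc}(\R^d;\R)$ tend to $+\infty$ at infinity, and let $L=-\frac12\Delta+W$. Let $\psi_0\ne0$ belong to the form domain of $L$, and set $\psi(t)=e^{-itL}\psi_0$. If $|\psi(t)|=|\psi_0|$ almost everywhere for every $t\ge0$, then $\psi_0$ is an eigenfunction of $L$.
\end{lemma}

\begin{proof}
Write $\psi(t)=\sum_le^{-i\lambda_lt}f_l$, with distinct eigenvalues $\lambda_l$ and eigenfunctions $f_l\ne0$. Let $A=|\psi_0|\in H^1$. Averaging $|\psi(t)|^2$ in time gives $A^2=\sum_l|f_l|^2$. Hence $A$ is locally bounded from below on the open set $\Omega=\bigcup_l\{f_l\ne0\}$, and vanishes almost everywhere outside it. Let $J_t=\im(\bar\psi(t)\nabla\psi(t))$. By dominated convergence, $t\mapsto J_t/A$ is continuous with values in $L^2(\Omega)$.

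\emph{Step 1: a global phase.} The function $g_t=\psi(t)/\psi_0$ has modulus one and belongs to $H^1_{\rm loc}(\Omega)$. On each ball $B\Subset\Omega$, we can write $g_t=e^{i\Theta_t}$, and then
\begin{equation}\label{eq:theta}
A^2\nabla\Theta_t=J_t-J_0.
\end{equation}
By Poincar\'e's inequality, $\Theta_t$ minus its mean value on $B$ is continuous in $t$ with values in $H^1(B)$. The mean value is then continuous modulo $2\pi$. So we may choose $\Theta_t$ continuous in $t$, with $\Theta_0=0$. On the intersection of two balls, two such choices differ by a constant in $2\pi\Z$. This constant is continuous in $t$ and zero at $t=0$, so it vanishes. Thus $\Theta_t$ is defined on all of $\Omega$. By \eqref{eq:theta}, $A\nabla\Theta_t\in L^2(\Omega)$.

\emph{Step 2: the phase is locally constant.} Let $\vartheta\in H^1\cap L^\infty$ be real, with compact support in $\Omega$ and $A\nabla\vartheta\in L^2$. Since $|\psi(s)|=A$, the map $s\mapsto\vartheta\psi(s)$ is continuous with values in the form domain of $L$. Since $\psi$ is $C^1$ with values in the dual space, we get
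\[
0=\frac d{ds}\int\vartheta|\psi(s)|^2=\int J_s\cdot\nabla\vartheta,\qquad s\ge0.
\]
Fix $t$ and write $\Theta=\Theta_t$. By \eqref{eq:theta}, it follows that
\begin{equation}\label{eq:test}
\int A^2\nabla\Theta\cdot\nabla\vartheta=0.
\end{equation}
Define
\[
A_N=\chi\Big(\frac{|x|}N\Big)\Big(\Big(\sum_{l\le N}|f_l|^2\Big)^{1/2}-\frac1N\Big)_+,\qquad\eta_N=\frac{A_N}A\in[0,1].
\]
The function $A_N$ has compact support in $\Omega$, and converges to $A$ almost everywhere. It is bounded in $H^1$, because $\sum_l\|f_l\|_{H^1}^2<\infty$. Hence
\[
A\nabla\eta_N=\nabla A_N-\eta_N\nabla A\rightharpoonup0\qquad\text{weakly in }L^2(\Omega).
\]
We take $\vartheta=\eta_N\arctan\Theta$ in \eqref{eq:test}, and find
\[
\int\eta_N\frac{A^2|\nabla\Theta|^2}{1+\Theta^2}=-\int(\arctan\Theta)\,A\nabla\Theta\cdot A\nabla\eta_N\longrightarrow0.
\]
Therefore $\nabla\Theta=0$ in $\Omega$.

\emph{Step 3: conclusion.} On a ball $B\Subset\Omega$, every $\psi(t)$ is a constant multiple of $\psi_0$. Taking time averages against $e^{i\lambda_lt}$, we see that the same is true of every $f_l$. No $f_l$ vanishes on $B$, so $(-\frac12\Delta+W)\psi_0=\lambda_l\psi_0$ on $B$ for every $l$. There is thus only one index $l$.
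\end{proof}

\subsection{Relaxation}
We now prove Theorem~\ref{theo:main}. Consider all the functions $t\mapsto|\beta(t+\tau)-\beta(t)|^2$, where $\tau>0$ is rational and $\beta$ is one of the moments $\int b^y_m|\phi^y|^2$ or $\int b^x_m|\phi^x|^2$. List them as $\delta_1,\delta_2,\dots$, and set $\delta=\sum_p2^{-p}\delta_p$. Since $0\le\delta_p\le4$, Proposition~\ref{prop:damping} gives
\[
\frac1{n^4}\int_0^{n^4}\delta(t)\,dt\longrightarrow0
\]
as $n\to\infty$ through the orders at which $\Phi_0$ is seeded.

If all large orders are seeded, the Ces\`aro mean of $\delta$ tends to zero. By the Koopman--von Neumann lemma, $\delta(t)\to0$ along a set $\cT$ of density one. If infinitely many orders are seeded, $\delta(t)\to0$ along an unbounded set $\cT$.

Let $t_j\to\infty$ in $\cT$. The functions $\Phi(t_j+\cdot)$ are bounded in $\cH^1$, and their time derivatives are bounded in $\cH^{-1}$. After extraction, they converge in $\cH^0$, locally uniformly on $\R_+$, to some
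\[
\Psi=(\psi^x,\psi^y)\in C(\R_+;\cH^0)\cap L^\infty(\R_+;\cH^1).
\]
Since $\delta(t_j)\to0$, the moments of $|\psi^x(\tau)|^2$ and $|\psi^y(\tau)|^2$ against the profiles are independent of $\tau$. The profiles are total, so these densities are constant in time. The mean fields $\av{w}_y$ and $\av{w}_x$ of $\Psi$ are then constant too.

By Lemma~\ref{lem:weak}, we can pass to the limit in \eqref{eq:system}. Thus $\psi^x$ solves $i\partial_t\psi^x=L\psi^x$ weakly, where $L=H_x+\av{w}_y$ is independent of time. By \eqref{eq:split}, the potential of $L$ is locally bounded and tends to infinity, and $L$ has the same form domain as $H_x$. Testing against the eigenfunctions of $L$ gives $\psi^x(t)=e^{-itL}\psi^x(0)$. By Lemma~\ref{lem:static}, $\psi^x(0)$ is an eigenfunction of $L$.

The same argument applies to $\psi^y$. Hence $\Psi(0)$ is a stationary state, and $E(\Psi(0))\le e$ by Lemma~\ref{lem:weak}. We have shown that every sequence $t_j\to\infty$ in $\cT$ has a subsequence along which $\Phi(t_j)$ converges in $\cH^0$ to an element of $\Sigma_e$. This is the first assertion.

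\subsection{Escape of energy}
Along such a subsequence, the conservation of energy and Lemma~\ref{lem:weak} give
\begin{align*}
\|(1-\Pi_\Lambda)\Phi(t_j)\|_1^2&=e-I(\Phi(t_j))-\|\Pi_\Lambda\Phi(t_j)\|_1^2\\
&\longrightarrow e-I(\Psi(0))-\|\Pi_\Lambda\Psi(0)\|_1^2\ \ge\ e-E(\Psi(0))\ \ge\ e-e_*.
\end{align*}
This proves the second assertion. If $e$ is not a stationary energy, then $e>e_*$ by Lemma~\ref{lem:levels}. For $s>1$, we have $\|\Phi\|_s^2\ge\Lambda^{s-1}\|(1-\Pi_\Lambda)\Phi\|_1^2$. Since $\Lambda$ is arbitrary, the third assertion follows. This completes the proof of Theorem~\ref{theo:main}.

\section{Proof of Proposition~\ref{prop:example} and Theorem~\ref{theo:random}}\label{sec:example}

\subsection{The potentials}
Let $(\theta_m)$ be dense in the unit ball of $\R^{d_2}$, and set $b^y_m(y)=e^{-|y-\theta_m|^2}$. This sequence is total. Indeed, the convolution of $f\in L^1$ with a Gaussian is real analytic, and vanishes identically only if $f=0$. We define $b^x_m$ in the same way.

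Fix a large integer $n_0$. For each $n\ge n_0$ there are $n^{12}$ pairs $(m,k)$ with $m\le n$ and $k\in K_n$. We label them by the integers $j\in(n^{13},n^{13}+n^{12}]$. These ranges are disjoint, so $j$ determines a triple $(n_j,m_j,k_j)$, and
\begin{equation}\label{eq:sizes}
j^{-1}\le k_j\le n_j,\qquad n_j^{13}<j\le2n_j^{13}.
\end{equation}

Let $P\ge1$ be a smooth function equal to $\tilde V_1$ for $|x|\le R$, and to $\av{x}^4$ for $|x|\ge R+1$. Write $x=(x',z)$ with $z=x_{d_1}$. Set $q_j=(10j^2,0,\dots,0)\in\R^{d_1-1}$, and
\begin{gather*}
G_j(x)=j^4+\tfrac12|x'-q_j|^2+\tfrac12k_j^2z^2,\\
\chi_j(x)=\chi\Big(\frac{|x'-q_j|}j\Big)\chi\Big(\frac z{e^j}\Big),\qquad
\tilde\chi_j(x)=\chi\Big(\frac{|x'-q_j|}{2j}\Big)\chi\Big(\frac z{2e^j}\Big).
\end{gather*}
The supports of the $\tilde\chi_j$ are compact and pairwise disjoint, and $\tilde\chi_j=1$ near $\supp\chi_j$. For $n_0$ large, they lie in $\{|x|>R+1\}$, and \eqref{eq:sizes} gives
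\[
\av{x}\le G_j(x)\le\av{x}^4\qquad\text{on }\supp\tilde\chi_j.
\]
We define
\[
V_1=P\exp\Big(\sum_j\chi_j\log\frac{G_j}P\Big),\qquad a^x_j(x)=\frac{k_j^2z^2}{2n_j}\,\tilde\chi_j(x).
\]
The functions $V_2$ and $a^y_j$ are defined in the same way on $\R^{d_2}$. Finally, let $w_0\in C_0^\infty$ be equal to $\tilde w$ for $|x|,|y|\le R$, and supported in $\{|x|,|y|\le R+1\}$. We set
\begin{equation}\label{eq:w}
w(x,y)=w_0(x,y)+\sum_ja^x_j(x)\,b^y_{m_j}(y)+\sum_ja^y_j(y)\,b^x_{m_j}(x).
\end{equation}
These potentials take the prescribed values for $|x|,|y|\le R$. On $\supp\tilde\chi_j$ we have $G_j\le V_1\le P$, which gives the announced bounds.

\subsection{The assumptions are satisfied}
We check the estimates in the variable $x$. Those in $y$ are identical.

\emph{Assumption} \textbf{(H1)}. On $\supp\chi_j$, we have $|\nabla\chi_j|\le C/j$ and $0\le\log(P/G_j)\le Cj$. Moreover, $|\nabla\log G_j|\le C(1+k_j)G_j^{-1/2}\le C$. Hence $\nabla\log V_1$ is bounded.

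\emph{Assumption} \textbf{(H2)}. We have $0\le a^x_j\le V_1/n_j$. Since $a^x_j$ has compact support and $n_j\to\infty$, it follows that $w=o(V_1+V_2)$. Next,
\[
|\nabla a^x_j|\le\frac{k_j^2|z|}{n_j}\tilde\chi_j+\frac{k_j^2z^2}{2n_j}|\nabla\tilde\chi_j|.
\]
The first term is at most $k_j|z|\tilde\chi_j\le\sqrt{2V_1}$. The second one is at most $Cz^2$ by \eqref{eq:sizes}, and is supported where $V_1=\av{x}^4$. Thus $|\nabla a^x_j|\le C\sqrt{V_1}$, and similarly $|\Delta a^x_j|\le CV_1$. The derivatives of the profiles are bounded uniformly in $m$, and each sum in \eqref{eq:w} has at most one nonzero term at each point. This proves \textbf{(H2)}.

\emph{Assumption} \textbf{(H3)}. Let $\varphi_j$ be the normalized multiple of
\[
\chi\big(2|x'-q_j|/j\big)\,e^{-|x'-q_j|^2/2},
\]
and let $U_j=j^4+(d_1-1)/2$. For $x'\in\supp\varphi_j$ and $|z|\le e^{n_j^2}\le e^j$, we have $V_1=G_j$ and $a^x_j=k_j^2z^2/(2n_j)$. This gives \eqref{eq:ch1}. The function to be estimated in \eqref{eq:ch2} reduces to
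\[
\Big(-\frac12\Delta_{x'}+\frac12|x'-q_j|^2-\frac{d_1-1}2\Big)\varphi_j+\varphi_j\sum_la^y_l(y)\,b^x_{m_l}(x).
\]
The first term is $O(e^{-cj^2})$ in $L^2_{x'}$, for some $c>0$. In the second one, $|x|\ge9j^2$, so the sum is at most $e^{-j^4}V_2(y)$. For $n_0$ large, \eqref{eq:ch2} follows. This proves Proposition~\ref{prop:example}.

\subsection{Random data}
Since $V_1\le C\av{x}^4$, the last condition in \eqref{eq:random} implies that $H_x\xi^x\in L^2$ almost surely. Hence $\Phi_0\in\cM\cap\cH^2$.

Fix $\gamma\in C_0^\infty((-1,1))$ with $\|\gamma\|=1$, and set $p_j=\varphi_j\otimes\gamma$. The amplitude of a function $\phi$ in the channel $j$ has norm at least $|\av{p_j,\phi}|$. With $n=n_j$, we have
\[
\sum_\alpha|\alpha|\,|\av{p_j,h_\alpha}|^2\le\|\nabla p_j\|^2+\|xp_j\|^2\le Cj^4\le Cn^{52}.
\]
At least half of the mass of $p_j$ is thus carried by the Hermite functions with $|\alpha|\le Cn^{52}$. By \eqref{eq:random}, the complex Gaussian variable $\av{p_j,\xi^x}$ has variance at least $c\exp(-Cn^{52/60})$. Whatever its mean,
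\[
\mathbb P\big(|\av{p_j,\xi^x}|\le e^{-n/2}\big)\le C\exp\big(-n+Cn^{52/60}\big).
\]
There are $n^{12}$ channels of order $n$ in each variable. By the Borel--Cantelli lemma, almost surely all these variables exceed $e^{-n/2}$ in modulus for large $n$. After normalization they still exceed $e^{-n}$ for large $n$, so $\Phi_0$ is seeded at all large orders.

By Lemma~\ref{lem:levels}, it remains to show that $\mathbb P(E(\Phi_0)=e')=0$ for each fixed $e'$. Given $\xi^y$, this event has the form $\av{\xi^x,(L-\lambda)\xi^x}=0$, where $L=H_x+\av{w}_y$ and $\lambda$ is a constant. Since $L\ge-\frac12\Delta-C$, we have $\av{h_\alpha,(L-\lambda)h_\alpha}>0$ for some $\alpha$. Given all the other Gaussian variables, $g_\alpha$ must then be a zero of a nonzero real quadratic polynomial. This has probability zero.

Finally, consider the normalized pairs of Schwartz functions which are seeded at infinitely many orders and whose energy is not stationary. They form a $G_\delta$ set, because seeding at a given order is an open condition and the set of stationary energies is closed. This set is dense: take $f$ arbitrary in \eqref{eq:random}, and $c_\alpha=\eps e^{-|\alpha|^{1/60}}$ with $\eps\to0$, and likewise for $\xi^y$. The last statement of Theorem~\ref{theo:main} concludes the proof of Theorem~\ref{theo:random}.

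\appendix

\section{Stationary energies}\label{sec:levels}

We prove Lemma~\ref{lem:levels} by the analytic Morse--Sard argument of \cite{FNSS}.

\begin{proof}
A sequence $\Psi_j\in\Sigma_e$ is bounded in $\cH^1$. The multipliers
\[
\mu_{1,j}=\|H_x^{1/2}\psi_j^x\|^2+I(\Psi_j),\qquad\mu_{2,j}=\|H_y^{1/2}\psi_j^y\|^2+I(\Psi_j)
\]
are therefore bounded. After extraction, they converge, and $\Psi_j$ converges to some $\Psi$, weakly in $\cH^1$ and strongly in $\cH^0$. By Lemma~\ref{lem:weak}, $\Psi$ solves \eqref{eq:stat} with the limit multipliers, and $I(\Psi_j)\to I(\Psi)$. The above formulas then show that $\|\Psi_j\|_1\to\|\Psi\|_1$. Hence $\Sigma_e$ is compact in $\cH^1$.

Stationary states, together with their multipliers, are the critical points of
\[
\mathcal L(\Phi,\mu)=E(\Phi)-\mu_1\big(\|\phi^x\|^2-1\big)-\mu_2\big(\|\phi^y\|^2-1\big),
\]
and $\mathcal L=E$ at these points. The function $\mathcal L$ is a continuous polynomial on the real Hilbert space $\cH^1\times\R^2$.

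The Hessian of $I$ is compact from $\cH^1$ to $\cH^{-1}$. Indeed, in \eqref{eq:split}, the contribution of $w_\eps$ is bounded on $\cH^0$, and that of $r_\eps$ has norm $O(\eps)$. The Hessian of $\mathcal L$ is thus a compact perturbation of an isomorphism.

By the Lyapunov--Schmidt reduction, near any critical point, all the critical points lie on a finite dimensional real analytic submanifold. They are critical for the restriction of $\mathcal L$ to it. By {\L}ojasiewicz's gradient inequality, a real analytic function of finitely many variables is locally constant on its critical set. So $E$ is locally constant on $\Sigma_e$, and takes finitely many values there by compactness.
\end{proof}

\end{document}
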